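\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\def\ZZ{\mathbb Z}\def\ZN{\mathbb N}\def\ZT{\mathbb T}\def\ZR{\mathbb R}
\def\ZI{\mathbb I}\def\ZE{\mathbb E}
\def\ZG{\mathcal G}\def\ZA{\mathcal A}\def\ZM{\mathcal M}\def\zR{\mathcal R}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Riemann sums and the converse of Rudin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rudin, the Riemann sums of a bounded function may diverge along any set of integers of infinite breadth. We prove the converse for accessible sets, in which every member other than $1$ is a prime multiple of another member or of $1$. Along such a set the Riemann sums converge almost everywhere for all bounded functions, or for all $f\in L^p$ with $p>1$, if and only if the breadth $d$ is finite. In that case the maximal function is integrable for $f\in L\log^dL$. The proof rests on a maximal inequality for convex geometries, with constants independent of the number of variables. For arbitrary sets the converse remains open.
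\end{abstract}
\maketitle

\section{Introduction}

The Riemann sums of a function $f$ on $\ZT=\ZR/\ZZ$ are
\begin{equation*}
R_nf(x)=\frac1n\sum_{k=0}^{n-1}f\Big(x+\frac kn\Big).
\end{equation*}
The main problem about them is to describe the infinite sets $D\subset\ZN$ for which
\begin{equation}\label{conv}
\lim_{n\to\infty,\ n\in D}R_nf(x)=\int_0^1f(t)\,dt\quad\text{a.e.}
\end{equation}
holds for all $f$ in a given class (see the survey \cite{RuWe}). An increasing sequence in which each term divides the next one is called a chain.

\begin{OldTheorem}[Jessen \cite{Jess}]
If $D$ is a chain, then \eqref{conv} holds for every $f\in L^1(\ZT)$.
\end{OldTheorem}

Call a finite set of integers \emph{independent} if none of its members divides the least common multiple of the others. The \emph{breadth} of $D$ is the supremum of the cardinalities of its independent subsets.

\begin{OldTheorem}[Rudin \cite{Rud}]\label{TRud}
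If $D$ has infinite breadth, then \eqref{conv} fails for some bounded measurable function.
\end{OldTheorem}

In this case the sums are even strong sweeping out \cite{Akc}. No other obstruction for bounded functions is known, so the natural question is whether finite breadth implies convergence. The known positive results ask for much more. The dimension of $D$ is the least number of chains such that every member of $D$ is a least common multiple of terms of these chains. It is never smaller than the breadth.

\begin{OldTheorem}[Dubins and Pitman \cite{DubPit}]\label{TDub}
If $D$ has dimension $d$, then \eqref{conv} holds for every $f\in L\log^{d-1}L$.
\end{OldTheorem}

Let $p_1<p_2<\ldots$ be the primes and $P_k=p_1p_2\cdots p_k$. The set
\begin{equation*}
E=\{P_k/p_j:\ k\ge2,\ 1\le j\le k\}
\end{equation*}
has breadth $2$ and infinite dimension \cite{DubPit}. After partial results of Bugeaud and Weber \cite{BugWeb}, convergence along this set was settled by Karagulyan.

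\begin{OldTheorem}[Karagulyan \cite{Kar}]\label{TKar}
For $D=E$ the relation \eqref{conv} holds for every $f\in L\log L/\log\log L$, and this class is optimal.
\end{OldTheorem}

Theorem~\ref{TDub} follows by iterating a one-parameter inequality, and Theorem~\ref{TKar} depends on a covering lemma designed for the set $E$. Here we deduce convergence from Rudin's condition itself, in the following class of sets.

\begin{definition}
A set $D\subset\ZN$ is accessible if for every $n\in D$, $n>1$, there is a prime $p$ with $n/p\in D\cup\{1\}$.
\end{definition}

Any set that is closed under removal of the largest prime factor is accessible. Both $E$ and $\ZN$ are examples, so accessibility alone decides nothing about convergence.

\begin{theorem}\label{T1}
For an infinite accessible set $D$ the following are equivalent:
\begin{enumerate}
\item $D$ has finite breadth;
\item \eqref{conv} holds for every bounded measurable $f$;
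\item \eqref{conv} holds for every $f\in L^p(\ZT)$ and every $p>1$.
\end{enumerate}
\end{theorem}

This follows from estimates for the maximal function $\zR_Df=\sup_{n\in D}R_n|f|$.

\begin{theorem}\label{T2}
Let $D$ be contained in an accessible set of breadth $d<\infty$. Then $\|\zR_Df\|_p\le C_{p,d}\|f\|_p$ for $p>1$, and
\begin{equation}\label{LlogL}
\int_\ZT\zR_Df\le C_d\Big(1+\int_\ZT|f|\log^d(e+|f|)\Big).
\end{equation}
If $D$ is infinite, then \eqref{conv} holds for every $f\in L\log^dL$. In general the exponent $d$ in \eqref{LlogL} cannot be lowered.
\end{theorem}

Refining the chains, we see that a set of dimension $d$ lies in an accessible set of breadth at most $d$. So Theorem~\ref{T2} contains the $L^p$ cases, $p>1$, of Theorems~\ref{TDub} and~\ref{TKar}, though not their endpoint classes. It also gives many new sets of convergence.

\begin{corollary}
Let $B\subset\ZN$ be nonempty. Suppose there are no $m_1,\ldots,m_{d+1}\in B$ for which the $d+1$ numbers $\gcd(m_1,\ldots,m_j)$ are all different. Then \eqref{conv} holds for every $f\in L\log^dL$ along
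\begin{equation*}
D=\{P_k/\gcd(P_k,m):\ k\ge1,\ m\in B\}.
\end{equation*}
\end{corollary}

If $B$ is the set of primes, we get $E\cup\{1\}$. With $d=3$ we may take any $B$ in which the greatest common divisor of two different members is $1$ or a prime. For instance, label the points of infinitely many finite projective planes by different primes, and take the products along the lines.

As in \cite{Kar}, we turn Riemann sums into averages on a product space. Let $V$ be a finite set. For $A\subset V$ let $\ZE_A$ denote integration over the variables of $\ZT^V$ whose indices are not in $A$. A family $\ZG$ of subsets of $V$ is a \emph{convex geometry} (see \cite{EdJa}) if it contains $V$, is closed under intersection, and every $A\in\ZG$, $A\neq V$, can be enlarged by one point to a member of $\ZG$. We do not require $\varnothing\in\ZG$. The set of extreme points of $K\in\ZG$ is
\begin{equation*}
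\ex K=\{v\in K:\ K\setminus\{v\}\in\ZG\},
\end{equation*}
and the \emph{rank} of $\ZG$ is $\max_K\#\ex K$.

\begin{theorem}\label{T3}
Let $\ZG$ be a convex geometry of rank at most $d$ and $\ZM f=\ZM_\ZG f=\max_{A\in\ZG}|\ZE_Af|$. Then $\|\ZM f\|_p\le C_{p,d}\|f\|_p$ for $p>1$, and
\begin{equation*}
\int_{\ZT^V}\ZM f\le C_d\Big(1+\int_{\ZT^V}|f|\log^d(e+|f|)\Big).
\end{equation*}
The constants do not depend on $V$ and $\ZG$.
\end{theorem}

This independence is what Riemann sums require. It distinguishes our problem from those on rectangles in a fixed $\ZR^n$, where there has been much recent progress \cite{Rey,Mart}.

The proof of Theorem~\ref{T3} uses no covering lemma. We replace $f$ by a function $F$ that is analytic in the extreme variables, so that $\ZE_A(F^N)=(\ZE_AF)^N$ for all $A\in\ZG$. For one filtration this is a familiar property of analytic martingales \cite{Garl}. In Section~\ref{S3} we prove two exponential estimates related to those of Chang, Wilson and Wolff \cite{CWW} and Pipher \cite{Pip}. In Section~\ref{S4} they let us pass from a square function of $F^N$ to that of $F^{2N}$. The maximal function appears in the limit, as in Moser's iteration \cite{Mos}. Section~\ref{S5} contains the proofs of the theorems.

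We do not prove the converse of Rudin's theorem for arbitrary sets. Section~\ref{S6} shows that it cannot be obtained just by enlarging the set to an accessible one.

\section{Notations}

We fix $d\ge1$ and a convex geometry $\ZG$ of rank at most $d$. The letters $A$ and $K$ denote members of $\ZG$, and $K^\circ=K\setminus\ex K$. The letters $c,C$ denote positive constants depending only on $d$. We write $|G|$ for the measure of a set and $\ZI_G$ for its indicator. A \emph{path} from $A$ to $K$ is a sequence $A=A_0,A_1,\ldots,A_n=K$ in $\ZG$ with $A_s=A_{s-1}\cup\{v_s\}$, $v_s\notin A_{s-1}$. The following facts are standard.

\begin{lemma}\label{L1}
\textup{(a)} If $A\subset K$, there is a path from $A$ to $K$.

\textup{(b)} $K\subset A$ if and only if $\ex K\subset A$. In particular $\ex K$ determines $K$.

\textup{(c)} If $K\subset A$, then $K\cap\ex A\subset\ex K$, and so $K^\circ\subset A^\circ$.

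\textup{(d)} $K\setminus T\in\ZG$ for every $T\subset\ex K$.

\textup{(e)} $K$ is the smallest member of $\ZG$ containing a set $T$ if and only if $\ex K\subset T\subset K$.
\end{lemma}

\begin{proof}
For (a), intersect a path from $A$ to $V$ with $K$ and omit repetitions. If $K\not\subset A$, the last point of a path from $K\cap A$ to $K$ lies in $\ex K\setminus A$, which gives (b). Assertions (c) and (d) follow by taking intersections, and (e) follows from (b).
\end{proof}

By (c) and (e), every subset of $\ex K$ has the form $\ex K'$.

We use two product spaces. One is the torus $\ZT^V$, whose coordinates $z_v$ we regard as complex numbers of modulus one. The other is the cube $\{-1,1\}^V$, with coordinates also denoted by $z_v$. A function is $A$-measurable if it depends only on the $z_v$ with $v\in A$.

A \emph{function of order $N$} is a sum
\begin{equation}\label{order}
g=\sum_\alpha c_\alpha z^\alpha
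\end{equation}
over the multi-indices $\alpha\in\{0,1,\ldots,N\}^V$ such that $\supp\alpha=\ex K$ for some $K=K_\alpha\in\ZG$. Here each $c_\alpha$ is a bounded $K_\alpha^\circ$-measurable function. On the cube we allow only $N=1$. Every function on the cube has order $1$, with
\begin{equation}\label{coef}
c_\alpha=\ZE_{K_\alpha^\circ}(gz^\alpha).
\end{equation}
To see this, group the terms of its Walsh expansion according to Lemma~\ref{L1}(e).

Write $\beta\succeq\alpha$ if $\beta$ agrees with $\alpha$ on $\supp\alpha$. For every multi-index $\alpha$ put $g_\alpha=\sum_{\beta\succeq\alpha}c_\beta z^{\beta-\alpha}$. Thus $g_0=g$. The function $g_\alpha$ does not depend on the variables in $\supp\alpha$, and it vanishes unless $\alpha$ is one of the indices in \eqref{order}. We define two square functions,
\begin{equation*}
sg=\Big(\sum_\alpha|c_\alpha|^2\Big)^{1/2},\qquad Sg=\Big(\sum_\alpha|g_\alpha|^2\Big)^{1/2}.
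\end{equation*}
By Lemma~\ref{L1}(b) the terms of \eqref{order} are orthogonal, so
\begin{equation}\label{orth}
\|sg\|_2=\|g\|_2,\qquad\|Sg\|_2^2\le2^d\|g\|_2^2.
\end{equation}
For the same reason, if $\supp\alpha\subset A$, then
\begin{equation}\label{EA}
\ZE_Ag_\alpha=\sum_{\beta\succeq\alpha,\ \supp\beta\subset A}c_\beta z^{\beta-\alpha}.
\end{equation}
Let $e_v$ be the unit multi-indices. Along a path with $\supp\alpha\subset A_{s-1}$ we get
\begin{equation}\label{step}
\ZE_{A_s}g_\alpha-\ZE_{A_{s-1}}g_\alpha=\sum_{k=1}^Nz_{v_s}^k\,\ZE_{A_s}g_{\alpha+ke_{v_s}},
\end{equation}
and the coefficients $\ZE_{A_s}g_{\alpha+ke_{v_s}}$ are $A_{s-1}$-measurable.

\section{Two exponential estimates}\label{S3}

We begin with known facts: the Hilbert space form of Azuma's inequality \cite{Pin}, and a consequence of it obtained by the good-$\lambda$ method \cite{BuGu}.

\begin{lemma}\label{L2}
Let $0=Y_0,Y_1,\ldots,Y_n$ be a bounded martingale with values in a Hilbert space. Suppose $\|Y_s-Y_{s-1}\|\le b_s$ with $b_s$ predictable, and put $b=(\sum b_s^2)^{1/2}$. Let $t,\eta>0$. Given the initial $\sigma$-algebra, the event
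\begin{equation*}
\{\|Y_n\|>t\eta,\ b\le\eta\}
\end{equation*}
has conditional probability at most $2e^{-t^2/2}$. Moreover
\begin{equation}\label{self}
\int_{\{\|Y_n\|>tb\}}\|Y_n\|^2\le Ce^{-ct^2}\int\|Y_n\|^2.
\end{equation}
\end{lemma}

\begin{proof}
If $\|h\|\le b_s$, then $\|y+h\|^2\le\|y\|^2+2\operatorname{Re}\langle y,h\rangle+b_s^2$. The function $u\mapsto\cosh(\theta\sqrt u)$ is increasing and convex. Hence the conditional expectation of $\cosh\theta\|Y_s\|$ at time $s-1$ is at most $\cosh(\theta b_s)\cosh\theta\|Y_{s-1}\|$. So $\exp(-\frac12\theta^2\sum_{r\le s}b_r^2)\cosh\theta\|Y_s\|$ is a supermartingale, and $\theta=t/\eta$ gives the first assertion.

In \eqref{self} we may assume $t\ge8$. Let $\tau$ be the first time at which $\|Y_s\|>\lambda$. If $2\lambda<\|Y_n\|\le4\lambda$ and $\|Y_n\|>tb$, then $b\le4\lambda/t\le\lambda/2$ and $\|Y_n-Y_\tau\|>\lambda/2$. By the first assertion, applied from time $\tau$, this event has measure at most
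\begin{equation*}
2e^{-t^2/128}\,|\{\max\nolimits_s\|Y_s\|>\lambda\}|.
\end{equation*}
Multiply by $16\lambda^2$, sum over $\lambda=2^k$, $k\in\ZZ$, and use Doob's inequality.
\end{proof}

In the next two lemmas $g$ has order $N$, on the torus or on the cube, and $t\ge1$, $\eta>0$.

\begin{lemma}\label{L3}
Let $\supp\alpha\subset A$. On the set where $|\ZE_Ag_\alpha|>(2t\sqrt N)^d\eta$ we have
\begin{equation*}
\ZE_A\ZI_{\{Sg\le\eta\}}\le2d\,e^{-t^2/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a path $A_0,\ldots,A_n$ from $A$ to $V$. Let $I_j$ be the set of multi-indices $\beta$ that agree with $\alpha$ on $A$ and have exactly $j$ nonzero entries outside $A$. Let $s(\beta)$ be the least $s$ with $\supp\beta\subset A_s$, and put
\begin{equation*}
u_\beta=\ZE_{A_{s(\beta)}}g_\beta,\qquad U_j=\Big(\sum_{\beta\in I_j}|u_\beta|^2\Big)^{1/2}.
\end{equation*}
Then $U_0=|\ZE_Ag_\alpha|$ and $U_{d+1}=0$.

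For fixed $j$ consider the $\ell^2(I_j)$-valued martingale $Y_s$ whose $\beta$-th component is $0$ for $s\le s(\beta)$ and $\ZE_{A_s}g_\beta-u_\beta$ for $s>s(\beta)$. Its final value is $(g_\beta-u_\beta)_{\beta\in I_j}$, so
\begin{equation*}
U_j\le Sg+\|Y_n\|.
\end{equation*}
By \eqref{step}, for $s>s(\beta)$ the increment of the $\beta$-th component is $\sum_kz_{v_s}^ku_{\beta+ke_{v_s}}$. Thus Lemma~\ref{L2} applies with
\begin{equation*}
b_s^2=N\sum_{\gamma\in I_{j+1},\ s(\gamma)=s}|u_\gamma|^2,\qquad b=\sqrt N\,U_{j+1}.
\end{equation*}
In particular $U_d\le Sg$.

Put $\eta_j=(2t\sqrt N)^{d-j}\eta$. If $Sg\le\eta$ and $U_0>\eta_0$, then $U_j>\eta_j$ and $U_{j+1}\le\eta_{j+1}$ for some $j<d$. For this $j$ we have $\|Y_n\|>t\sqrt N\eta_{j+1}$ and $b\le\sqrt N\eta_{j+1}$. Each of these $d$ events has conditional probability at most $2e^{-t^2/2}$.
\end{proof}

\begin{lemma}\label{L4}
We have
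\begin{equation*}
|\{Sg>(3t\sqrt N)^d\eta,\ sg\le\eta\}|\le Ce^{-ct^2}\eta^{-2}\|g\|_2^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\delta=Ce^{-ct^2}$ be the factor in \eqref{self}. Let $\alpha$ be an index in \eqref{order} with $\supp\alpha\subset A$, and put $r=d-\#\supp\alpha$. Denote by $\sigma_{\alpha,A}$ the sum of $|c_\beta|^2$ over the indices $\beta$ in \eqref{EA}. We claim that there is a function $\varphi_{\alpha,A}\ge0$ with
\begin{equation}\label{rounds}
|\ZE_Ag_\alpha|^2\le(2t^2N)^r(\sigma_{\alpha,A}+\varphi_{\alpha,A}),\qquad\int\varphi_{\alpha,A}\le r\delta\int\sigma_{\alpha,A}.
\end{equation}
We use induction on $r$. If $r=0$, then $g_\alpha=c_\alpha$ and we take $\varphi_{\alpha,A}=0$.

If $r>0$, take a path $A_0,\ldots,A_n$ from $K_\alpha$ to $A$. By \eqref{EA} and Lemma~\ref{L1}(b) we have $\ZE_{K_\alpha}g_\alpha=c_\alpha$. By \eqref{step}, Lemma~\ref{L2} applies to $Y_s=\ZE_{A_s}g_\alpha-c_\alpha$ with
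\begin{equation*}
b^2=N\sum_{s,k}|\ZE_{A_s}g_{\alpha+ke_{v_s}}|^2.
\end{equation*}
We have
\begin{align*}
|\ZE_Ag_\alpha|^2&\le2|c_\alpha|^2+2t^2b^2+2|Y_n|^2\ZI_{\{|Y_n|>tb\}},\\
\sigma_{\alpha,A}&=|c_\alpha|^2+\sum_{s,k}\sigma_{\alpha+ke_{v_s},A_s},
\end{align*}
where indices not occurring in \eqref{order} are omitted. Also $\int|Y_n|^2\le\int\sigma_{\alpha,A}$ by orthogonality. So the induction hypothesis and \eqref{self} give \eqref{rounds} with
\begin{equation*}
\varphi_{\alpha,A}=\sum_{s,k}\varphi_{\alpha+ke_{v_s},A_s}+|Y_n|^2\ZI_{\{|Y_n|>tb\}}.
\end{equation*}

Now take $A=V$ and sum \eqref{rounds} over $\alpha$. This gives $(Sg)^2\le(4t^2N)^d((sg)^2+\varphi)$ with $\int\varphi\le d\delta\|g\|_2^2$. On the set in the statement $\varphi>\eta^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{An iteration lemma}\label{S4}

In this section we work on the torus. We assume that
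\begin{equation}\label{apriori}
\|\ZM f\|_2\le\Lambda\|f\|_2,\qquad f\in L^2(\ZT^V),
\end{equation}
for some $\Lambda\ge e$. We shall show that for functions of order $1$ the constant improves to a power of $\log\Lambda$.

Let $F$ have order $1$. We identify multi-indices with entries $0,1$ and subsets $T\subset V$. Put $X_A=\ZE_AF$ and
\begin{equation*}
m_T=\max_{A\supset T}|\ZE_AF_T|,\qquad\Theta=\Big(|F|^2+\sum_{T\neq\varnothing}m_T^2\Big)^{1/2},\qquad H=\Big(\sum_Tm_T^2\Big)^{1/2}.
\end{equation*}
Then $m_\varnothing=\ZM F$ and $SF\le\Theta\le H$. By \eqref{orth} and \eqref{apriori},
\begin{equation}\label{H}
\|H\|_2^2\le2^d\Lambda^2\|F\|_2^2.
\end{equation}

By \eqref{EA} and Lemma~\ref{L1}(c), $X_K$ is a polynomial in the variables $z_v$, $v\in\ex K$, of degree at most one in each, with $K^\circ$-measurable coefficients. Setting the variables in $T\subset\ex K$ equal to zero gives $X_{K\setminus T}$. Let $\xi_K$ be the maximum modulus of this polynomial on the closed unit polydisc. It is a $K^\circ$-measurable function and $|X_K|\le\xi_K$.

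\begin{lemma}\label{L5}
For every $N\ge1$ there is a function $\sum c_\alpha z^\alpha$ of order $N$ with
\begin{equation}\label{power}
\sum_{\supp\alpha\subset A}c_\alpha z^\alpha=X_A^N,\qquad A\in\ZG.
\end{equation}
The $K^\circ$-measurable functions $w_{K,N}=\sum_{\supp\alpha=\ex K}|c_\alpha|^2$ satisfy
\begin{gather}
\sum_Kw_{K,N}\le(CH)^{2N},\label{all}\\
\sum_{K:\,\xi_K\le\mu}w_{K,N}\le CN^{2d}\mu^{2N}\quad\text{if }\Theta\le1\le\mu.\label{weak}
\end{gather}
\end{lemma}

\begin{proof}
Define functions $\Delta_K$ recursively by $\sum_{K\subset A}\Delta_K=X_A^N$. By Lemma~\ref{L1}(b), the only member of $\ZG$ between $\ex K$ and $K$ is $K$ itself. So inclusion and exclusion gives
\begin{equation*}
\Delta_K=\sum_{T\subset\ex K}(-1)^{\#T}X_{K\setminus T}^N.
\end{equation*}
Thus $\Delta_K$ is the sum of those monomials of the polynomial $X_K^N$ that contain all the variables $z_v$, $v\in\ex K$. Their coefficients are the required $c_\alpha$.

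For $T\subset\ex K$, the mixed derivative $\partial^TX_K$ in the variables $z_v$, $v\in T$, equals $\ZE_KF_T$. Replacing the variables in $T'\subset\ex K\setminus T$ by zero gives $\ZE_{K\setminus T'}F_T$, whose modulus is at most $m_T$. For an affine function $\ell$ and $|z|=1$, the modulus of $\ell$ on the unit disc is at most $3\max(|\ell(0)|,|\ell(z)|)$. Hence $|\partial^TX_K|\le3^dm_T$ on the whole polydisc. In particular $\xi_K\le3^dH$.

Since $\Delta_K$ is a mixed difference of $X_K^N$, it is bounded on the polydisc by the maximum of $|\partial^{\ex K}(X_K^N)|$. Parseval's identity and the chain rule now give
\begin{equation*}
w_{K,N}\le CN^{2d}\sum_\pi\xi_K^{2(N-\#\pi)}\prod_{T\in\pi}m_T^2,
\end{equation*}
where $\pi$ runs over the partitions of $\ex K$ into at most $N$ nonempty blocks. A partition determines $K$. So the sum of $\prod_{T\in\pi}m_T^2$ over all $K$ and all partitions with $k$ blocks is at most $\Theta^{2k}$. Both estimates follow.
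\end{proof}

\begin{lemma}\label{L6}
We have $\|\ZM F\|_2\le C(\log\Lambda)^C\|\Theta\|_2$.
\end{lemma}

\begin{proof}
We first truncate the powers of $F$. Put $Z=\{H>\Lambda^2\}$ and
\begin{equation*}
\Omega_K=\{\ZE_A\ZI_Z\le\tfrac12\text{ for all }A\subset K^\circ\},\qquad J=\Lambda^{-6}\int_{\{H\le\Lambda^2\}}H^4.
\end{equation*}
The set $\Omega_K$ is $K^\circ$-measurable, and $\Omega_K\subset\Omega_{K'}$ if $K'\subset K$. With the coefficients from Lemma~\ref{L5} define
\begin{equation*}
h^{(N)}=\sum_\alpha\ZI_{\Omega_{K_\alpha}}c_\alpha z^\alpha.
\end{equation*}
This function has order $N$, and by \eqref{power}
\begin{equation}\label{trunc}
\ZE_Kh^{(N)}=X_K^N\quad\text{on }\Omega_K.
\end{equation}
On $\Omega_K$ we have $\ZE_{K^\circ}(1-\ZI_Z)\ge\frac12$. So for $N\ge2$ inequality \eqref{all} gives
\begin{equation}\label{norm}
\|h^{(N)}\|_2^2=\sum_K\int_{\Omega_K}w_{K,N}\le2\int_{\{H\le\Lambda^2\}}(CH)^{2N}\le(C\Lambda)^{4N}J.
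\end{equation}

Let $N_j=2^j$ and $t_j=C_1(2^j\log\Lambda)^{1/2}$ for $j\ge0$. Let $\varepsilon_j=Ce^{-ct_j^2}$ be a common bound for the exponential factors in Lemmas~\ref{L3} and~\ref{L4} with $t=t_j$. By \eqref{norm} we can choose $C_1\ge1$, depending only on $d$, so that
\begin{equation}\label{eps}
\varepsilon_j\|h^{(2N_j)}\|_2^2\le2^{-j-2}J.
\end{equation}

We shall construct sets $G_0\supset G_1\supset\ldots$ and numbers $1=\lambda_0\le\lambda_1\le\ldots$ such that
\begin{equation}\label{ind}
Sh^{(N_j)}\le\lambda_j^{N_j}\ \text{ on }G_j,\qquad|G_j\setminus G_{j+1}|\le2^{-j-1}J.
\end{equation}
Take $G_0=\{\Theta\le1,\ \ZM\ZI_Z\le\frac12\}$. This set lies in every $\Omega_K$, so on it $Sh^{(1)}=SF\le1$.

Suppose $G_j$ and $\lambda_j$ have been chosen. Write $N=N_j$, $t=t_j$, and define $\mu_j$ by
\begin{equation*}
\mu_j^N=(N+1)^d(2t\sqrt N)^d\lambda_j^N.
\end{equation*}
On $\Omega_K\cap\{\xi_K>\mu_j\}$, one of the at most $(N+1)^d$ coefficients of the polynomial $X_K^N$ has modulus greater than $(2t\sqrt N)^d\lambda_j^N$. By \eqref{trunc} and \eqref{EA}, on $\Omega_K$ the coefficient of $z^\alpha$ equals $\ZE_Ah^{(N)}_\alpha$ with $A=K^\circ\cup\supp\alpha\in\ZG$. This coefficient is $K^\circ$-measurable. We apply Lemma~\ref{L3} with $\eta=\lambda_j^N$ and then integrate over the variables in $\supp\alpha$. The result is
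\begin{equation}\label{key}
\ZE_{K^\circ}\ZI_{G_j}\le\varepsilon_j\quad\text{on }\Omega_K\cap\{\xi_K>\mu_j\}.
\end{equation}

Consider
\begin{equation*}
W=\sum_Kw_{K,2N}\,\ZI_{\Omega_K\cap\{\xi_K>\mu_j\}}.
\end{equation*}
The $K$-th term is $K^\circ$-measurable, so \eqref{key} and \eqref{eps} give
\begin{equation*}
\int_{G_j}W\le\varepsilon_j\|h^{(2N)}\|_2^2\le2^{-j-2}J.
\end{equation*}
Remove from $G_j$ the points where $W>1$. On the remaining set, \eqref{weak} gives
\begin{equation*}
sh^{(2N)}\le\eta,\qquad\eta=C_2N^d\mu_j^{2N}\ge1.
\end{equation*}
Define $\lambda_{j+1}$ by $\lambda_{j+1}^{2N}=(3t\sqrt{2N})^d\eta$, and remove also the points where $Sh^{(2N)}>\lambda_{j+1}^{2N}$. By Lemma~\ref{L4} and \eqref{eps} they form a set of measure at most $2^{-j-2}J$. What is left is $G_{j+1}$, and \eqref{ind} holds.

By construction
\begin{equation*}
\lambda_j\le\mu_j\le\lambda_{j+1}\le(C2^j\log\Lambda)^{C2^{-j}}\lambda_j.
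\end{equation*}
So $\lambda_j$ increases to a limit $\lambda\le C(\log\Lambda)^C$, which does not depend on $F$. Let $G=\bigcap_jG_j$. By \eqref{key}, $|G\cap\{\xi_K>\lambda\}|\le\varepsilon_j$ for all $j$ and $K$. Since $\varepsilon_j\to0$, we have $\ZM F\le\lambda$ almost everywhere on $G$. Hence, by \eqref{apriori} and \eqref{ind},
\begin{equation*}
|\{\ZM F>\lambda\}|\le|\{\Theta>1\}|+4\Lambda^2|\{H>\Lambda^2\}|+\Lambda^{-6}\int_{\{H\le\Lambda^2\}}H^4.
\end{equation*}
Apply this to $F/u$ and integrate against $2u\,du$ over $u>0$. We obtain
\begin{equation*}
\lambda^{-2}\|\ZM F\|_2^2\le\|\Theta\|_2^2+5\Lambda^{-2}\|H\|_2^2.
\end{equation*}
By \eqref{H} and $|F|\le\Theta$, the right side is at most $C\|\Theta\|_2^2$.
\end{proof}

\begin{lemma}\label{L7}
If \eqref{apriori} holds and $F$ has order $1$, then $\|\ZM F\|_2\le C(\log\Lambda)^C\|F\|_2$.
\end{lemma}

\begin{proof}
Let $r\le d$ be the largest size of $\supp\alpha$ among the nonzero terms of $F$. We use induction on $r$, for all convex geometries of rank at most $d$ that satisfy \eqref{apriori}. If $r=0$, then $\ZM F=|F|$.

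For $T\ne\varnothing$ the family $\ZG^T=\{A\in\ZG:A\supset T\}$ is again such a geometry, and in it the set of extreme points of $K$ is $\ex K\setminus T$. The function $F_T$ has order $1$ with respect to $\ZG^T$, and its multi-indices have supports of size less than $r$. Moreover $m_T=\ZM_{\ZG^T}F_T$. So the induction hypothesis and \eqref{orth} give $\|\Theta\|_2\le C(\log\Lambda)^C\|F\|_2$. It remains to apply Lemma~\ref{L6}.
\end{proof}

\section{Proofs of Theorems}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{The $L^2$ estimate.} For $b\ge1$ let $\ZG_b$ be the family of subsets of $V\times\{1,\ldots,b\}$ of the form
\begin{equation*}
\{(v,k):\ v\in K,\ k\le\tau_v\},
\end{equation*}
where $K\in\ZG$, $1\le\tau_v\le b$, and $\tau_v=b$ for $v\in K^\circ$. By Lemma~\ref{L1}(c) this family is closed under intersection. A proper member can be enlarged by one point: raise some $\tau_v<b$ or, if there is none, add $(v,1)$ with $K\cup\{v\}\in\ZG$, $v\notin K$. The extreme points are the $(v,\tau_v)$ with $v\in\ex K$. So $\ZG_b$ is a convex geometry of rank at most $d$, and $\ZG_1=\ZG$.

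Let $\Lambda$ be the least number $\ge e$ for which \eqref{apriori} holds for all the $\ZG_b$. It is finite. Indeed, for fixed $K$ the maximum over $(\tau_v)$ is controlled by $d$ applications of Doob's inequality, so the norms do not exceed $2^d\#\ZG$.

Let $f$ be a function on the cube with coordinates $x_i$, $i\in V\times\{1,\ldots,b\}$. Write it as $f=\sum c_\alpha x^\alpha$ with respect to $\ZG_b$. Realize $x_i$ as the sign of $\operatorname{Re}z_i$ on the torus, and put
\begin{equation*}
F=\sum_\alpha(\pi/2)^{\#\supp\alpha}c_\alpha z^\alpha.
\end{equation*}
Then $F$ has order $1$ and $\|F\|_2\le(\pi/2)^d\|f\|_2$. Given $x$, the $z_i$ are independent with means $2x_i/\pi$. By \eqref{EA} it follows that $\ZE_Af$ is the conditional expectation of $\ZE_AF$ given $x$. Therefore Lemma~\ref{L7} yields
\begin{equation}\label{cube}
\|\ZM_{\ZG_b}f\|_2\le\|\ZM_{\ZG_b}F\|_2\le C(\log\Lambda)^C\|f\|_2.
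\end{equation}

Now take a function on the torus indexed by $V\times\{1,\ldots,b\}$ that depends only on the first $b'$ binary digits of each variable. It is a function on the cube indexed by $V\times\{1,\ldots,bb'\}$, and under this identification $\ZG_b$ becomes a subfamily of $\ZG_{bb'}$. Such functions are dense in $L^2$, so \eqref{cube} gives $\Lambda\le C(\log\Lambda)^C$. Hence $\Lambda\le C$. This proves the $L^2$ estimate, on the torus and on the cube.

\emph{The dual estimate.} We now work on the cube. Consider the functions
\begin{equation}\label{rho}
\rho=\sum_A\ZE_Au_A,\qquad u_A\ge0,\quad u=\sum_Au_A\le1.
\end{equation}
For $w\ge0$ we have $\int\rho w\le\int u\,\ZM w$. Given $u$ and $w$, equality holds if $u_A=u\ZI_{Q_A}$, where $\{Q_A\}$ is a partition with $\ZM w=\ZE_Aw$ on $Q_A$. The $L^2$ estimate gives
\begin{equation}\label{rho2}
\|\rho\|_2^2\le C\|u\|_1.
\end{equation}
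Let $\Phi(\lambda)$ be the supremum of $\|u\|_1^{-1}\int(\rho-\lambda)_+$ over all nonzero functions \eqref{rho}. It is nonincreasing, at most $1$ for $\lambda\ge0$, and zero for $\lambda\ge\#\ZG$. We claim that
\begin{equation}\label{Phi}
\Phi(\lambda)\le C\exp(-c\lambda^{1/d}).
\end{equation}

We use a Carleson condition of the kind introduced in \cite{ChFe}. By \eqref{coef} the coefficients of $\rho$ are
\begin{equation*}
c_\alpha=\ZE_{K_\alpha^\circ}\Big(z^\alpha\sum_{A\supset K_\alpha}u_A\Big).
\end{equation*}
Let $w\ge0$, and let $\rho_\theta$ be obtained from $\rho$ by multiplying every $u_A$ by $\ZI_{\{\ZM w>\theta\}}$. On the set $\{\ZE_{K_\alpha^\circ}w>\theta\}$ the $\alpha$-th coefficients of $\rho$ and $\rho_\theta$ coincide. So by \eqref{orth} and \eqref{rho2},
\begin{equation*}
\int(s\rho)^2w=\sum_\alpha\int c_\alpha^2\,\ZE_{K_\alpha^\circ}w\le\int_0^\infty\|\rho_\theta\|_2^2\,d\theta\le C_3\int u\,\ZM w=C_3\int\rho'w,
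\end{equation*}
where $\rho'$ is another function \eqref{rho} with the same $u$.

Take $\eta^2=2C_3\lambda$ and $w=\ZI_{\{s\rho>\eta\}}$. Since $\int\rho'w\le\lambda\int w+\Phi(\lambda)\|u\|_1$, we get
\begin{equation*}
|\{s\rho>\eta\}|\le\lambda^{-1}\Phi(\lambda)\|u\|_1.
\end{equation*}
For large $\lambda$ define $t\ge1$ by $(3t)^d\eta=\lambda$, so that $t^2=c\lambda^{1/d}$. Since $\rho\le S\rho$, Lemma~\ref{L4} and \eqref{rho2} give
\begin{equation*}
|\{\rho>\lambda\}|\le\lambda^{-1}\big(\Phi(\lambda)+C\exp(-c_1\lambda^{1/d})\big)\|u\|_1.
\end{equation*}
The number $\Gamma=\sup_{\lambda\ge0}\Phi(\lambda)\exp(c_1\lambda^{1/d})$ is finite. Integrating the last inequality, we find for $\lambda\ge C_4$ that
\begin{equation*}
\Phi(\lambda)\le(\Gamma+C)\int_\lambda^\infty\exp(-c_1y^{1/d})\frac{dy}y\le\frac{\Gamma+C}2\exp(-c_1\lambda^{1/d}).
\end{equation*}
For $\lambda\le C_4$ we use $\Phi\le1$. Thus $\Gamma\le C$, which is \eqref{Phi}.

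\emph{Conclusion.} By \eqref{Phi} we have $\int\exp(c_2\rho^{1/d})\le C$, and $\int\rho^q\le C_{q,d}\|u\|_1$ for $1<q<\infty$. Let $f\ge0$. Taking $u=1$, we have $\int\ZM f=\int f\rho$ for a suitable $\rho$. So the elementary inequality
\begin{equation*}
f\rho\le Cf\log^d(e+f)+C\exp(c_2\rho^{1/d})
\end{equation*}
gives the integral estimate. Taking $u=\ZI_{\{\ZM f>\lambda\}}$ and $q=p/(p-1)$, we get $\lambda\|u\|_1\le\int f\rho\le C_{p,d}\|f\|_p\|u\|_1^{1/q}$. This is weak type $(p,p)$ for every $p>1$, and Marcinkiewicz interpolation gives the strong type.

Thus the theorem holds on the cube. Applying it to $\ZG_b$ and letting $b\to\infty$, we obtain it on $\ZT^V$.
\end{proof}

Every finite probability space can be realized by a partition of $\ZT$. So Theorem~\ref{T3} holds on any product of finite probability spaces.

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $D$ itself is accessible. The reduction below is a form of the correspondence in \cite[Theorem 4]{Kar}.

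Fix $l\in\ZN$, and let $V$ be the set of prime powers $q>1$ dividing $l$. For $q=p^k\in V$ let $\omega_q$ be uniformly distributed on $\{0,\ldots,p-1\}$, independently for different $q$. For $n\mid l$ put $K(n)=\{q\in V:q\nmid n\}$. By expansion in base $p$ and the Chinese remainder theorem, $\sum_{q\mid n}\omega_q/q$ is uniformly distributed on $\frac1n\ZZ/\ZZ$. So the function $f_x(\omega)=|f|(x+\sum_q\omega_q/q)$ satisfies
\begin{equation}\label{transfer}
\ZE_{K(n)}f_x(\omega)=R_n|f|\Big(x+\sum_q\frac{\omega_q}q\Big).
\end{equation}

Let $\bar D$ be the set of least common multiples of finite subsets of $D\cup\{1\}$, and let
\begin{equation}\label{GD}
\ZG=\{K(m):\ m\in\bar D,\ m\mid l\}.
\end{equation}
This family contains $V=K(1)$ and is closed under intersection. Suppose $m>1$ is the least common multiple of $n_1,\ldots,n_k\in D$. Reduce these numbers to $1$, removing one prime at a time and staying in $D\cup\{1\}$. At the first change of their least common multiple we get a number $m/p\in\bar D$, and $K(m/p)$ has one point more than $K(m)$. So $\ZG$ is a convex geometry.

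Let $q_1,\ldots,q_r$ be the extreme points of $K(m)$, and write $K(m)\setminus\{q_j\}=K(m_j)$ with $m_j\in\bar D$. Some $n_j\in D$ divides $m_j$ and is divisible by $q_j$. It is not divisible by $q_k$ for $k\ne j$. Hence $n_1,\ldots,n_r$ are independent, and $r\le d$.

Apply Theorem~\ref{T3} to $f_x$ and integrate over $x$. By \eqref{transfer} and translation invariance we get both inequalities for the maximum over the $n\in D$ that divide $l$. It remains to take $l=k!$ and let $k\to\infty$. Relation \eqref{conv} holds for continuous functions. They are dense in the Orlicz space $L\log^dL$, and \eqref{LlogL} says that $\zR_D$ is bounded from this space to $L^1$. So \eqref{conv} holds on the whole space.

For the last assertion let $D=\{p_1^{k_1}\cdots p_d^{k_d}:k_j\ge0\}$, which is accessible and has breadth $d$. Take $l=P_d^k$ and $f=l\,\ZI_{[0,1/l)}$. If $n\mid l$ and $a/n$ is a reduced fraction, then $R_nf=l/n$ on $[a/n,a/n+1/l)$. These intervals are disjoint, so with Euler's function $\phi$ we have
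\begin{equation*}
\int_\ZT\zR_Df\ge\sum_{n\mid l}\frac{\phi(n)}n\ge ck^d.
\end{equation*}
On the other hand $\int f\log^\gamma(e+f)\le Ck^\gamma$ for $0\le\gamma<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Theorem~\ref{T2} shows that (1) implies (3). Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{TRud}.
\end{proof}

\begin{proof}[Proof of the Corollary]
The set $D\cup\{1\}$ is closed under removal of the largest prime factor, so $D$ is accessible. Suppose the numbers $n_j=P_{k_j}/\gcd(P_{k_j},m_j)$, $1\le j\le r$, are independent. Choose primes $q_j$ dividing $n_j$ and none of the others, numbered so that $q_1>\ldots>q_r$. Then $q_j\nmid m_j$. For $i<j$ we have $q_j\mid P_{k_i}$ and $q_j\nmid n_i$, so $q_j\mid m_i$. Thus the $r$ numbers $\gcd(m_1,\ldots,m_j)$ are different, and $r\le d$. Now Theorem~\ref{T2} applies.
\end{proof}

\section{On sets which are not accessible}\label{S6}

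The full converse of Rudin's theorem would follow if every set of breadth $d$ were contained in an accessible set whose breadth is bounded in terms of $d$. This is false. The obstruction is essentially one found by Kuhlmann \cite{Kuh} in learning theory. We give a short version of it.

\begin{proposition}
For every $r$ there is a finite set of integers of breadth at most $3$ which is not contained in any accessible set of breadth less than $r$.
\end{proposition}

\begin{proof}
We define families $\ZA_r$ of $r$-element subsets of finite sets $V_r$. Let $V_1$ have two points, and let $\ZA_1$ consist of the two singletons. Given $V_r$, identify it with a set $Q$ of nonzero elements of a large cyclic group $V_{r+1}$, chosen so that different translates of $\{0\}\cup Q$ share at most one point. Let $\ZA_{r+1}$ consist of all translates of the sets $\{0\}\cup A$, $A\in\ZA_r$.

Label the points of $V_r$ by different primes. Let $l$ be their product, and let $D_r$ consist of the divisors $n$ of $l$ with $K(n)\in\ZA_r$. Four independent members of $D_{r+1}$ correspond to four sets, each of which misses a point of the other three. Any two of these sets share two points, so all four come from the same translate. They then give four independent members of $D_r$. By induction the breadth of $D_r$ is at most $3$.

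We claim that in any convex geometry $\ZG\supset\ZA_r$ on $V_r$, some member of $\ZA_r$ consists of extreme points. For $r=1$ this holds because $\varnothing\in\ZG$. In the case of $r+1$, the set $V_{r+1}$ has an extreme point by Lemma~\ref{L1}(a), and we may assume that it is $0$. The traces on $Q$ of the members of $\ZG$ that contain $0$ form a convex geometry containing $\ZA_r$. Let $A\in\ZA_r$ consist of extreme points for this geometry. Taking intersections, we see that every point of $\{0\}\cup A$ is extreme for $\ZG$. This proves the claim.

If $D\supset D_r$ is accessible, then the geometry \eqref{GD} contains $\ZA_r$. Its rank is therefore at least $r$, and so is the breadth of $D$.
\end{proof}

Two questions remain open. The first is whether Theorem~\ref{T1} holds without accessibility. The second is whether \eqref{conv} holds in $L\log^{d-1}L$ for every accessible set of breadth $d$. By \cite[Theorem 1]{Kar}, that class would be optimal.

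\end{document}
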